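\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\title{Strong Monotonicity and Generic Convergence\\ on Rough Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Div}{div}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
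\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Mathematics Subject Classification (2020):} 37C65, 35B40, 35K58, 35K59, 47B65, 47H07.}
\footnotetext{\textbf{Keywords:} monotone dynamical systems; rough domains; positivity improving operators; invariant cones; generic convergence}

\begin{abstract}
  The theory of strongly monotone dynamical systems needs a cone with interior points. For boundary value problems these usually come from Hopf's lemma, and so from a smooth boundary. We show that no boundary regularity is needed. A compact family of compact positivity improving operators on a Banach lattice is always strongly positive with respect to a slightly larger normal cone with non-empty interior. As a consequence, semilinear and quasilinear parabolic equations on an arbitrary bounded domain are strongly monotone in a Lebesgue space. We prove that the generic convergence theorem of Pol\'a\v cik and Tere\v s\v c\'ak remains true with quasi-interior points in place of interior points. In particular, on every bounded domain the generic bounded solution of the Dirichlet problem converges to a linearly stable equilibrium, or to a linearly stable periodic solution if the equation is periodic in time. For the Neumann Laplacian the cones exist if and only if $H^1(\Omega)$ embeds compactly into $L^2(\Omega)$.
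\end{abstract}

\section{Introduction}
Much of the qualitative theory of reaction-diffusion equations rests on a strong form of the comparison principle: two ordered solutions differ at every later time by an interior point of the positive cone. This property is behind Hirsch's theorem \cite{hirsch} that almost every bounded solution approaches the set of equilibria. It is also behind the theorem of Pol\'a\v cik and Tere\v s\v c\'ak \cite{pt92} that the generic solution of a periodic equation is asymptotically periodic. Its stationary counterpart underlies Amann's theory of elliptic problems \cite{amann}. For the Dirichlet problem the property is obtained from Hopf's lemma in a space of $C^1$-functions, which requires a smooth boundary. In $L^p$ the positive cone has no interior points. Matano's weaker notion of a strongly order preserving semiflow \cite{matano} does not overcome the difficulty, because on some bounded domains even the heat equation fails to have that property; see Example~\ref{ex:dirichlet}.

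Arendt and Daners \cite{ad22} proposed to replace interior points by irreducibility and compactness in a Banach lattice. In this way they proved existence, uniqueness and stability for the degenerate logistic equation on rough domains. In \cite{ad24} they proved the convergence of solutions starting at a sub- or supersolution. This leaves the question whether the strong theory survives on rough domains. That theory deals with arbitrary nonlinearities and with solutions that are not monotone in time.

We show that it does. Let $\Omega\subseteq\mathbb R^N$ be a bounded domain and consider
\begin{equation}
  \label{eq:A}
  \dot u+Au=f(t,x,u)\qquad\text{in $L^p(\Omega)$,}
\end{equation}
where $-A$ generates a positive irreducible holomorphic semigroup and has compact resolvent. This includes all operators treated in \cite[Sections~8 and~9]{ad22}. Consider also the quasilinear problem
\begin{equation}
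  \label{eq:B}
  \partial_tu=\Div a(t,x,u,\nabla u)+f(t,x,u,\nabla u)\quad\text{in $\Omega$,}
  \qquad u=0\quad\text{on $\partial\Omega$,}
\end{equation}
in $L^2(\Omega)$, where $a$ and $f$ are merely measurable in $(t,x)$ and nothing is assumed about $\partial\Omega$. We construct a normal cone $P$ which contains every non-zero positive function in its \emph{interior}, and for which these equations are strongly monotone. One cone serves all equations with given ellipticity and Lipschitz constants. These constants are arbitrary, and no spectral gap condition is imposed. On equilibria and periodic solutions the new order agrees with the pointwise order. Theorems about strongly monotone systems therefore apply on rough domains as they stand.

The cone comes from an abstract result on Banach lattices, Theorem~\ref{thm:cone}. Our second abstract result, Theorem~\ref{thm:generic}, is the generic convergence to stable cycles for every compact $C^1$-map whose derivatives are positivity improving. It is related to the theorem of Pol\'a\v cik and Tere\v s\v c\'ak in the way de Pagter's theorem \cite{depagter} is related to the strong form of the Krein-Rutman theorem. For \eqref{eq:A} and \eqref{eq:B} with $C^1$-nonlinearities it shows that a bounded solution converges to a linearly stable equilibrium or periodic solution, unless its initial value lies on one of countably many Lipschitz hypersurfaces; see Theorem~\ref{thm:main}. These equations have no Lyapunov function in general, and exceptional solutions can behave in a very complicated way; see \cite{polacik02}.

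For cones with interior points, generic convergence was proved for smooth semiflows in \cite{polacik89,st91} and for maps in \cite{pt92}. Bounds on the stable periods are due to Hess and Pol\'a\v cik \cite{hp93}, and unordered hypersurfaces were studied by Tak\'a\v c \cite{takac}. The $C^1$ case is due to Tere\v s\v c\'ak (unpublished) and to Wang and Yao \cite{wy20,wy21}. Prevalence was established in \cite{ehs,wyz}. All these papers assume strong monotonicity or the strong order preserving property. The underlying linear fact is exponential separation. It is known for strongly positive operators \cite{pt93}, under focusing conditions \cite{ms13}, and for parabolic equations on Lipschitz domains, where it follows from a boundary Harnack inequality \cite{hps}. Related estimates for positive kernels hold under Lyapunov and minorisation conditions \cite{bcgm,dhj}. For matrices the link between such estimates and invariant cones is well known; see \cite{bg09}.

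In Section~\ref{sec:products} we derive exponential separation from compactness and the lattice operations alone. In Section~\ref{sec:cone} we construct the cone, and in Section~\ref{sec:generic} we prove generic convergence. Section~\ref{sec:pde} contains the applications to parabolic and elliptic equations. In Section~\ref{sec:examples} we show that the classical hypotheses do fail on rough domains, and that for the Neumann Laplacian our compactness assumption is necessary for the cones to exist.

\section{Products of positivity improving operators}
\label{sec:products}
Let $E\neq\{0\}$ be a real Banach lattice with positive cone $E_+$, and let $B_+$ be the positive part of its closed unit ball. We write $u>0$ if $u\in E_+\setminus\{0\}$. A vector $u\geq0$ is \emph{quasi-interior} if $\|(y-nu)^+\|\to0$ as $n\to\infty$ for every $y\in E$. Equivalently, $\psi(u)>0$ for all $0<\psi\in E'$; see \cite[Theorem~II.6.3]{schaefer}. In $L^p(\Omega)$ with $p<\infty$ these are the functions that are strictly positive almost everywhere. An operator $T$ is \emph{positivity improving} if $Tu$ is quasi-interior whenever $u>0$. We write $\psi T$ for the functional $\psi\circ T$.

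\begin{definition}[Admissible set]
  A non-empty set $\cK\subseteq\mathcal L(E)$ is called \emph{admissible} if
  \begin{enumerate}[(K1)]
  \item the set $\{Tv\colon T\in\cK,\ \|v\|\leq1\}$ is relatively compact;
  \item for every $u>0$ the closure of $\{Tu\colon T\in\cK\}$ consists of quasi-interior points.
  \end{enumerate}
\end{definition}

Every norm compact set of compact positivity improving operators is admissible. An admissible set $\cK$ is bounded. Moreover,
\begin{equation}
  \label{eq:compact-image}
  \begin{gathered}
    \text{if $D\subseteq E_+\setminus\{0\}$ is compact,}\\
    \text{then $\overline{\cK D}$ is a compact set of quasi-interior points.}
  \end{gathered}
\end{equation}
Indeed, if $T_ny_n\to q$ with $T_n\in\cK$ and $y_n\in D$, then along a subsequence $y_n\to y\in D$ and $T_ny\to q$. In particular the set $\cK\cK$ of products of two elements of $\cK$ is admissible, and so is $\cK\cup\cK\cK$.

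For the rest of this section let $\cK$ be admissible and put $\cT:=\cK\cK$. Let $\Pi$ be the set of all finite products of elements of $\cT$, including the identity. Fix a quasi-interior point $h$ with $\|h\|=1$, and a positive functional $\varphi$ with $\|\varphi\|=\varphi(h)=1$. The next lemma says that a Harnack inequality holds up to errors that are small in norm.

\begin{lemma}
  \label{lem:harnack}
  For every $\eps>0$ there exists $\nu(\eps)\geq1$ such that for all $S\in\cT$ and $v\in B_+$
  \begin{gather}
    \bigl\|(Sv-\nu(\eps)h)^+\bigr\|\leq\eps,\label{eq:H1}\\
    \|Sv\|\geq\eps\implies\bigl\|(h-\nu(\eps)Sv)^+\bigr\|\leq\eps.\label{eq:H2}
  \end{gather}
\end{lemma}
\begin{proof}
  The continuous functions $y\mapsto\|(y-nh)^+\|$ decrease to zero as $n\to\infty$. By Dini's theorem they do so uniformly on the compact set $\overline{\cT B_+}$, which gives \eqref{eq:H1}. Let $\kappa$ be a bound for $\cK$ and let $D:=\{y\in\overline{\cK B_+}\colon\|y\|\geq\eps/\kappa\}$. If $\|Sv\|\geq\eps$, then $Sv\in\cK D$. By \eqref{eq:compact-image}, Dini's theorem applies to the functions $q\mapsto\|(h-nq)^+\|$ on $\overline{\cK D}$. This gives \eqref{eq:H2}.
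\end{proof}

The errors must be prevented from accumulating under iteration. To this end we compare vectors with all positive vectors slightly below $h$, in the spirit of de Pagter's argument \cite{depagter}. Let $b_0\geq1$ be a bound for $\cT$, and let $a_0:=\inf_{S\in\cT}\|Sh\|>0$. Put
\begin{equation*}
  \eps_0:=\frac{a_0}{2b_0}\leq\frac12,\qquad
  W:=\{w\in E\colon 0\leq w\leq h,\ \|h-w\|\leq\eps_0\}.
\end{equation*}
For $v\in E_+$ and $\psi\in E_+'$ define
\begin{equation*}
  \beta(v):=\sup\{s\geq0\colon v\geq sw\text{ for some }w\in W\},\qquad
  \beta'(\psi):=\inf_{w\in W}\psi(w).
\end{equation*}
Then $\psi(v)\geq\beta'(\psi)\beta(v)$. For $\eps\leq\eps_0$ the conclusion of \eqref{eq:H2} implies that $h\wedge\nu(\eps)Sv\in W$. Hence, for $S\in\cT$, $v\in B_+$ and $\eps\leq\eps_0$,
\begin{equation}
  \label{eq:beta-lower}
  \|Sv\|\geq\eps\implies\beta(Sv)\geq1/\nu(\eps).
\end{equation}
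Every $w\in W$ satisfies $\|Sw\|\geq a_0-b_0\eps_0\geq\eps_0$. With $\nu_0:=\nu(\eps_0)$ it follows that $\nu_0Sw$ dominates an element of $W$. Therefore
\begin{equation}
  \label{eq:beta-step}
  \beta(Sv)\geq\beta(v)/\nu_0\qquad\text{and}\qquad
  \beta'(\psi S)\geq\beta'(\psi)/\nu_0.
\end{equation}
As $\beta'(\varphi)\geq1/2$, we have $\varphi(Vh)\geq\beta'(\varphi V)>0$ for all $V\in\Pi$. We can thus define
\begin{equation*}
  \ell_V:=\frac{\varphi V}{\varphi(Vh)}.
\end{equation*}

\begin{proposition}[Uniform bounds]
  \label{prop:bounds}
  There exists $M\geq2$ such that for all $U,V\in\Pi$
  \begin{equation}
    \label{eq:bounds}
    1\leq\|\ell_V\|\leq M\beta'(\ell_V)\leq M
    \qquad\text{and}\qquad
    \|Uh\|\leq M^2\ell_V(Uh).
  \end{equation}
\end{proposition}
\begin{proof}
  Put $\eps_1:=\min\{\eps_0,1/(4\nu_0)\}$, $\nu_1:=\nu(\eps_1)$, $\nu_2:=\nu(\eps_1/\nu_1)$ and $M:=2\nu_1\max\{b_0,\nu_2\}$. We claim that for $S\in\cT$, $v\geq0$ and $\psi\geq0$
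  \begin{equation}
    \label{eq:drift}
    \|Sv\|\leq\frac{\|v\|}{2\nu_0}+\frac M2\beta(Sv),\qquad
    \|\psi S\|\leq\frac{\|\psi\|}{2\nu_0}+\frac M2\beta'(\psi S).
  \end{equation}
  For the first inequality let $\|v\|=1$. Either $\|Sv\|\leq\eps_1$, or \eqref{eq:beta-lower} gives $\|Sv\|\leq b_0\leq b_0\nu_1\beta(Sv)$. For the second let $v\in B_+$ and $w\in W$. By Lemma~\ref{lem:harnack} we have $Sv\leq\nu_1h+z_1$ and $h\leq\nu_2Sw+z_2$ with $\|z_1\|\leq\eps_1$ and $\|z_2\|\leq\eps_1/\nu_1$. Hence
  \begin{equation*}
    \psi(Sv)\leq\nu_1\nu_2\psi(Sw)+2\eps_1\|\psi\|.
  \end{equation*}
  Taking the supremum over $v$ and the infimum over $w$ proves the claim.

  By \eqref{eq:beta-step} and \eqref{eq:drift}, the inequality $\|v\|\leq M\beta(v)$ passes from $v$ to $Sv$. Likewise $\|\psi\|\leq M\beta'(\psi)$ passes from $\psi$ to $\psi S$. These inequalities hold for $h$ and $\varphi$, and hence for $Uh$ and $\varphi V$. Since $h\in W$ and $\ell_V(h)=1$, the first part of \eqref{eq:bounds} follows. Finally, $\ell_V(Uh)\geq\beta'(\ell_V)\beta(Uh)\geq\|Uh\|/M^2$.
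\end{proof}

In the next proof we combine two ways of measuring a vector, as in the proof of Harris' ergodic theorem by Hairer and Mattingly \cite{hm11}.

\begin{proposition}[Exponential separation]
  \label{prop:separation}
  There exist $C>0$ and $\theta\in(0,1)$ such that for every product $U$ of $n$ elements of $\cT$ and all $v\in E$
  \begin{equation*}
    \|Uv-\ell_U(v)Uh\|\leq C\theta^n\|Uh\|\,\|v\|.
  \end{equation*}
\end{proposition}
\begin{proof}
  We first find $\delta>0$ with the following property. If $S\in\cT$, $\psi=\varphi V$ with $V\in\Pi$, and $\psi(Sv)=0$, then with $X:=\|\psi S\|\,\|v\|$
  \begin{equation}
    \label{eq:alternative}
    \|\psi\|\,\|Sv\|\leq X/2\qquad\text{or}\qquad
    \psi(|Sv|)\leq\psi(S|v|)-\delta X.
  \end{equation}
  By homogeneity we may rescale so that $\|\psi\|=\|v\|=1$. Then $\beta'(\psi)\geq1/M$, and $c\leq X\leq b_0$ with $c:=1/(M\nu_0)$. Suppose that the first inequality in \eqref{eq:alternative} fails. Then one of the vectors $Sv^\pm$ has norm at least $\eps_2:=\min\{\eps_0,c/4\}$. By \eqref{eq:beta-lower},
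  \begin{equation*}
    \psi(Sv^+)=\psi(Sv^-)\geq\frac1{M\nu(\eps_2)}.
  \end{equation*}
  Hence both vectors have norm at least $\eps_3:=\min\{\eps_0/2,1/(M\nu(\eps_2))\}$. Applying \eqref{eq:H2} to each of them we see that $h\wedge\nu(\eps_3)(Sv^+\wedge Sv^-)\in W$. Since
  \begin{equation*}
    |Sv|=S|v|-2(Sv^+\wedge Sv^-),
  \end{equation*}
  the second inequality in \eqref{eq:alternative} holds with $\delta:=2/(b_0M\nu(\eps_3))$.

  Now put $\eta:=\delta c/b_0$ and $\Lambda(\psi,v):=\psi(|v|)+\eta\|\psi\|\,\|v\|$. We always have $\psi(|Sv|)\leq\psi(S|v|)$ and $\eta\|\psi\|\,\|Sv\|\leq\delta X$. In both cases of \eqref{eq:alternative} we therefore obtain
  \begin{equation*}
    \Lambda(\psi,Sv)\leq\Lambda(\psi S,v)-\frac\eta2X\leq\theta\Lambda(\psi S,v),
    \qquad\theta:=1-\frac{\eta}{2+2\eta},
  \end{equation*}
  where we used that $\Lambda(\psi S,v)\leq(1+\eta)X$. If $\ell_U(v)=0$, we can apply this to each of the $n$ factors of $U$. Since $\|\varphi U\|\leq M\|Uh\|$, we get
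  \begin{equation*}
    \eta\|Uv\|\leq\Lambda(\varphi,Uv)\leq\theta^n\Lambda(\varphi U,v)
    \leq\theta^n(1+\eta)M\|Uh\|\,\|v\|.
  \end{equation*}
  For general $v$ apply this estimate to $v-\ell_U(v)h$.
\end{proof}

\section{An invariant cone with non-empty interior}
\label{sec:cone}
We treat discrete and continuous time together. All times in this section belong to $\mathbb T$, which is either $\mathbb N_0$ or $[0,\infty)$.

\begin{definition}[Evolution class]
  A family $(\cS_t)_{t\in\mathbb T}$ of non-empty sets of positive operators on $E$ is called an \emph{evolution class} if $\cS_0=\{I\}$, $\cS_{s+t}=\cS_s\cS_t$ for all $s$ and $t$, the set $\bigcup_{t\leq1}\cS_t$ is bounded, and $\cK:=\bigcup_{1\leq t\leq2}\cS_t$ is admissible.
\end{definition}

Every admissible set $\cK_0$ generates a discrete evolution class, in which $\cS_n$ consists of all products of $n$ elements of $\cK_0$.

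\begin{theorem}[Invariant cone]
  \label{thm:cone}
  Let $(\cS_t)$ be an evolution class and let $\eps>0$. Then there exist $\gamma>0$ and a closed convex cone $P\subseteq E$ with the following properties.
  \begin{enumerate}[\upshape (i)]
  \item $E_+\setminus\{0\}\subseteq\Int P$.
  \item $\|v\|\leq(1+\eps)\|v+w\|$ for all $v,w\in P$. In particular $P$ is normal and $P\cap(-P)=\{0\}$.
  \item $U(P\setminus\{0\})\subseteq\Int P$ for all $t>0$ and $U\in\cS_t$.
  \item $\|(Uv)^-\|\leq\eps e^{-\gamma t}\|Uv\|$ for all $v\in P$, $t\geq0$ and $U\in\cS_t$.
  \end{enumerate}
\end{theorem}

The proof needs two lemmas. We use the notation of Section~\ref{sec:products} for the admissible set $\cK$, and define $\gamma$ by $e^{-2\gamma}=\theta$. For $t\geq2$, each element of $\cS_t$ is a product of $\lfloor t/2\rfloor$ elements of $\cT$. Hence $\cV:=\bigcup_{t\geq2}\cS_t\subseteq\Pi$, and we can define
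\begin{equation*}
  \mu(v):=\inf_{V\in\cV}\ell_V(v).
\end{equation*}
The function $\mu$ is positively homogeneous, superadditive and Lipschitz with constant $M$. If $V\in\cV$ and $U\in\cS_t$, then $VU\in\cV$, $\ell_V(Uh)>0$ and
\begin{equation}
  \label{eq:cocycle}
  \ell_V(Uv)=\ell_V(Uh)\,\ell_{VU}(v).
\end{equation}

\begin{lemma}
  \label{lem:mu}
  We have $\mu(u)>0$ for all $u>0$. Moreover, there exist $C_1,C_2>0$ such that the following hold for all $t\geq0$ and $U\in\cS_t$.
  \begin{enumerate}[\upshape (i)]
  \item $\mu(Uv)\geq\mu(Uh)\mu(v)$ whenever $\mu(v)\geq0$.
  \item $0<\|U\|\leq C_1\mu(Uh)$.
  \item There exists $V\in\cV$ such that $\|Uv-\ell_V(v)Uh\|\leq C_2e^{-\gamma t}\mu(Uh)\|v\|$ for all $v\in E$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $u>0$. Since $\cT$ is admissible, $\inf_{S\in\cT}\|Su\|>0$. By \eqref{eq:beta-lower} also $s:=\inf_{S\in\cT}\beta(Su)>0$. Writing $V\in\cV$ as $V_1S$ with $V_1\in\Pi$ and $S\in\cT$, we find that
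  \begin{equation*}
    \ell_V(u)=\frac{\ell_{V_1}(Su)}{\ell_{V_1}(Sh)}\geq\frac{s}{M^2b_0}.
  \end{equation*}
  Hence $\mu(u)>0$. Part (i) follows from \eqref{eq:cocycle}.

  If $t\geq2$, then $0<\|Uh\|\leq M^2\mu(Uh)$ by \eqref{eq:bounds}. Proposition~\ref{prop:separation} then gives (ii), and (iii) with $V=U$. If $t<2$, choose $R\in\cS_{2-t}$, so that $UR\in\cT$. By \eqref{eq:bounds} and \eqref{eq:cocycle},
  \begin{equation*}
    a_0/M^2\leq\ell_V(URh)\leq\ell_V(Uh)\,M\|R\|
  \end{equation*}
  for all $V\in\cV$. The norms of $U$ and $R$ are uniformly bounded. Thus $\mu(Uh)$ is bounded away from zero for $t<2$. In this range (ii) follows, and (iii) holds with any $V\in\cV$.
\end{proof}

We can now define the cone. For $\sigma\in[0,1]$ let
\begin{equation*}
  P_\sigma:=\Bigl\{v\in E\colon\|(Uv)^-\|\leq\frac{\sigma\eps}{M}e^{-\gamma t}\mu(Uv)
  \text{ for all $t\geq0$ and $U\in\cS_t$}\Bigr\},
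\end{equation*}
and put $P:=P_1$.

\begin{lemma}[Interior points]
  \label{lem:interior}
  For all $\sigma\in[0,1)$ and $\kappa>0$ there exists $r>0$ such that $y+z\in P$ whenever $y\in P_\sigma$, $\mu(y)\geq\kappa\|y\|$ and $\|z\|\leq r\|y\|$.
\end{lemma}
\begin{proof}
  We may assume that $\|y\|=1$ and that $\rho:=Mr/\kappa<1$. Then $|\ell_V(z)|\leq\rho\,\ell_V(y)$ for all $V\in\cV$. Let $U\in\cS_t$. By \eqref{eq:cocycle},
  \begin{equation*}
    \mu\bigl(U(y+z)\bigr)\geq(1-\rho)\mu(Uy).
  \end{equation*}
  Take $V$ from Lemma~\ref{lem:mu}(iii) and put $s:=\ell_V(z)/\ell_V(y)$. Then $|s|\leq\rho$, $\ell_V(z-sy)=0$ and $U(y+z)=(1+s)Uy+U(z-sy)$. Since $\mu(Uh)\leq\mu(Uy)/\kappa$ by Lemma~\ref{lem:mu}(i), we obtain
  \begin{equation*}
    \bigl\|\bigl(U(y+z)\bigr)^-\bigr\|
    \leq\Bigl((1+\rho)\frac{\sigma\eps}M+\frac{C_2(r+\rho)}\kappa\Bigr)e^{-\gamma t}\mu(Uy).
  \end{equation*}
  As $\sigma<1$, the expression in large brackets is at most $(1-\rho)\eps/M$ if $r$ is small enough.
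\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
  The function $v\mapsto\|v^-\|$ is sublinear, $\mu$ is superlinear, and both are continuous. Hence $P$ is a closed convex cone. Part (iv) holds because $\mu(v)\leq M\|v\|$. If $u>0$, then $u\in P_0$ and $\mu(u)>0$, so (i) follows from Lemma~\ref{lem:interior}.

  For $v,w\in P$ the choice $U=I$ gives
  \begin{equation*}
    \|v^-\|+\|w^-\|\leq\frac\eps M\mu(v+w)\leq\eps\|v+w\|.
  \end{equation*}
  Since $v^+\leq(v+w)^++w^-$, this implies (ii).

  To prove (iii) let $0\neq v\in P$. Then $\mu(v)>0$. For $v>0$ this is contained in Lemma~\ref{lem:mu}, and otherwise it follows from $0<\|v^-\|\leq\eps\mu(v)/M$. Let $R\in\cS_s$ with $s>0$. Then $\mu(Rv)\geq\mu(Rh)\mu(v)>0$. As $\cS_tR\subseteq\cS_{t+s}$, we also have $Rv\in P_\sigma$ with $\sigma=e^{-\gamma s}<1$. By Lemma~\ref{lem:interior}, $Rv\in\Int P$.
\end{proof}

The next section uses two further estimates.

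\begin{lemma}
  \label{lem:supplement}
  There exists $C_3>0$ such that the following hold.
  \begin{enumerate}[\upshape (i)]
  \item If $U\in\cS_t$ and neither $Uv$ nor $-Uv$ lies in $\Int P$, then $\|Uv\|\leq C_3e^{-\gamma t}\mu(Uh)\|v\|$.
  \item If $\mu(v)>0$, then there exists $t_0$ such that $\|Uv\|\leq C_3\mu(Uv)$ for all $t\geq t_0$ and $U\in\cS_t$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:mu}(iii) we can write $Uv=sUh+z$ with $s\geq\mu(v)$ and $\|z\|\leq C_2e^{-\gamma t}\mu(Uh)\|v\|$.

  (i) Take $r$ from Lemma~\ref{lem:interior} for $\sigma=0$ and $\kappa=1/C_1$. The open ball with centre $Uh$ and radius $r\|Uh\|$ lies in $\Int P$. The assumption therefore forces $r|s|\,\|Uh\|\leq\|z\|$, and so $\|Uv\|\leq(1+1/r)\|z\|$.

  (ii) For large $t$ we have $M\|z\|\leq s\mu(Uh)/2$. Then $\mu(Uv)\geq s\mu(Uh)/2$ and $\|Uv\|\leq(C_1+1)s\mu(Uh)$.
\end{proof}

\section{Generic convergence on Banach lattices}
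\label{sec:generic}
Let $F\colon E\to E$ be of class $C^1$. We call $F$ \emph{compact} if it maps bounded sets to relatively compact sets. Then each derivative $DF(x)$ is a compact operator. The set of cluster points of the orbit $(F^nx)$ is denoted by $\omega(x)$. A \emph{cycle} is the orbit of a point $z$ with $F^kz=z$ for some $k\geq1$. As in \cite{pt92}, it is called \emph{linearly stable} if the spectral radius of $DF^k(z)$ is at most one.

Fix $h$ and $\varphi$ as in Section~\ref{sec:products}. By a \emph{Lipschitz hypersurface} we mean a set $\{z+\Gamma(z)h\colon z\in\ker\varphi\}$, where $\Gamma\colon\ker\varphi\to\mathbb R$ is Lipschitz. We call a set \emph{negligible} if it is covered by countably many Lipschitz hypersurfaces and meets every totally ordered subset of $E$ in an at most countable set. In a separable space such a set is meagre, and it is null for every non-degenerate Gaussian measure; see \cite[Chapter~6]{bl00}.

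\begin{theorem}[Generic convergence]
  \label{thm:generic}
  Let $E$ be a separable Banach lattice. Let $F\colon E\to E$ be a compact $C^1$-map such that $DF(x)$ is positivity improving for every $x\in E$. Denote by $B$ the set of points with bounded orbit, and by $G$ the set of $x\in B$ such that $\omega(x)$ is a linearly stable cycle. Then the following assertions hold.
  \begin{enumerate}[\upshape (i)]
  \item The set $B\setminus G$ is negligible.
  \item The interior of $G$ is dense in the interior of $B$.
  \item The minimal periods of the linearly stable cycles contained in a given bounded set are bounded.
  \end{enumerate}
\end{theorem}

As in \cite{pt92,wy21}, the proof rests on an alternative: an orbit either converges to a stable cycle or repels all orbits above it. We give the whole argument, because in this generality an invariant cone is only available over compact sets.

Put $T(x,y):=\int_0^1DF(x+s(y-x))\,ds$. This operator is compact, positivity improving and norm continuous in $(x,y)$, and $Fy-Fx=T(x,y)(y-x)$. In particular $x<y$ implies $Fx<Fy$. For $R\in\mathbb N$ let
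\begin{equation*}
  B_R:=\{x\in E\colon\|F^nx\|\leq R\text{ for all }n\geq0\}.
\end{equation*}
Fix $R$ such that this closed set is non-empty. Then $K:=\overline{F(B_R)}\subseteq B_R$ is compact and $F(K)\subseteq K$. The set $\{T(x,y)\colon x,y\in K\}$ is admissible. Let $P$ and $\mu$ be constructed for the evolution class it generates, with $\eps=1$. For $x,y\in K$ put
\begin{equation*}
  U_n(x,y):=T(F^{n-1}x,F^{n-1}y)\cdots T(x,y).
\end{equation*}
Then $F^ny-F^nx=U_n(x,y)(y-x)$ and $U_n(x,x)=DF^n(x)$. We write $x\prec y$ if $y-x\in\Int P$. This relation is open, transitive and irreflexive. By Theorem~\ref{thm:cone} it is implied by $x<y$, and on $K$ it is preserved by $F$.

\begin{lemma}[Non-ordering of limit sets]
  \label{lem:nonordering}
  If $x\in K$, then there are no $a,b\in\omega(x)$ with $a\prec b$.
\end{lemma}
\begin{proof}
  Otherwise, since $\prec$ is open, there are $i,j\geq1$ such that $F^kx\prec F^{k+i}x$ and $F^{k+j}x\prec F^kx$ for all large $k$. Then $F^kx\prec F^{k+ij}x\prec F^kx$, which is impossible.
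\end{proof}

Let $Z$ be the set of $x\in K$ with the following property: for every $z\in\omega(x)$ there exists $n\geq1$ such that $\mu(DF^n(z)h)>1$.

\begin{proposition}[Convergence to a cycle]
  \label{prop:cycle}
  There exists $k_0\geq1$ such that for every $x\in K\setminus Z$ the sequence $(F^{nk_0}x)$ converges to a point of a linearly stable cycle. The minimal period of every linearly stable cycle in $K$ divides $k_0$.
\end{proposition}
\begin{proof}
  Choose $q\geq1$ with $C_3e^{-\gamma q}\leq e^{-5}$. Put $H:=F^q$ and $\chi(z):=\log\mu(DH(z)h)$. The function $(a,b)\mapsto\log\mu(U_q(a,b)h)$ is uniformly continuous on $K\times K$. By Lemmas~\ref{lem:supplement}(i) and~\ref{lem:nonordering} there is therefore $r>0$ such that
  \begin{equation}
    \label{eq:local-lipschitz}
    \|Ha-Hb\|\leq e^{\chi(z)-4}\|a-b\|
  \end{equation}
  whenever $x,z\in K$ and $a,b\in\omega(x)$ have distance at most $r$ from $z$.

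  Suppose that $x\in K$ and that some $z\in\omega(x)$ satisfies
  \begin{equation}
    \label{eq:sums}
    \sum_{j=0}^{n-1}\chi(z_j)\leq0\quad\text{for all $n\geq1$, where $z_j:=H^jz$.}
  \end{equation}
  We show that then $(F^{nk_0}x)$ converges, with $k_0$ independent of $x$.

  We begin with the counting argument of Pliss \cite{pliss}. Put $s_n:=\sum_{j<n}(\chi(z_j)-1)$ and $m_i:=\max_{n\geq i}s_n$. Then $m_0=0$ and $m_n\leq-n$. Call $i$ \emph{good} if $m_i=s_i$. If $i$ is not good, then $m_i=m_{i+1}$. If $i$ is good, then $m_i-m_{i+1}\leq D:=1+\max_K|\chi|$. Hence at least $n/D$ of the indices $i<n$ are good. Since $K$ is covered by finitely many sets of diameter less than $r/2$, there are good indices $i<j\leq n_0$ with $\|z_i-z_j\|<r/2$. Here $n_0$ depends only on $K$, $D$ and $r$.

  Let $Y:=\{a\in\omega(x)\colon\|a-z_i\|\leq r\}$. Induction with \eqref{eq:local-lipschitz} shows that
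  \begin{equation*}
    \|H^na-H^nb\|\leq e^{s_{i+n}-s_i-3n}\|a-b\|\leq e^{-3n}\|a-b\|
  \end{equation*}
  for all $a,b\in Y$. The induction can proceed because the case $b=z_i$ keeps $H^nY$ within distance $r$ of $z_{i+n}$. Thus $J:=H^{j-i}$ is a strict contraction on $Y$, and $\|Ja-z_i\|<r$ for all $a\in Y$.

  For some $l\geq0$ the point $z_i$ is a cluster point of $x_n:=J^nF^lx$. For large $n$, the inequality $\|x_n-z_i\|\leq r$ implies $\|x_{n+1}-z_i\|\leq r$. Otherwise a subsequence would converge to some $a\in Y$ with $\|Ja-z_i\|\geq r$. Hence the set of cluster points of $(x_n)$ lies in $Y$. It is mapped onto itself by the contraction $J$, so it is a single point. It follows that $(J^nx)$ converges. Since $J=F^{q(j-i)}$, we may take $k_0:=(qn_0)!$.

  By Lemma~\ref{lem:mu}(i) the sum in \eqref{eq:sums} is at most $\log\mu(DF^{qn}(z)h)$. If $x\notin Z$, then there is $z\in\omega(x)$ with $\mu(DF^n(z)h)\leq1$ for all $n$. Thus \eqref{eq:sums} holds and $\omega(x)$ is the cycle through $z$. It is linearly stable because $\|DF^n(z)\|\leq C_1$ by Lemma~\ref{lem:mu}(ii).

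  Finally let $z$ lie on a linearly stable cycle of period $k$ in $K$, and put $U:=DF^{qk}(z)$. From $\mu(Uh)^n\leq\mu(U^nh)\leq M\|U^n\|$ we get $\mu(Uh)\leq1$. So the $k$-periodic sequence $(\chi(z_j))$ has a non-positive sum over each period. Its partial sums, including the empty one, therefore attain their maximum at some index $n$. Then \eqref{eq:sums} holds with $z_n$ in place of $z$, and hence $F^{k_0}z=z$.
\end{proof}

\begin{proposition}[Repulsion]
  \label{prop:repulsion}
  For every $x\in Z$ there exists $\delta(x)>0$ such that
  \begin{equation*}
    \liminf_{k\to\infty}\mu(F^ky-F^kx)\geq\delta(x)
    \qquad\text{for all $y\in K$ with $x\prec y$.}
  \end{equation*}
\end{proposition}
\begin{proof}
  By continuity and the compactness of $\omega(x)$ there exist $n_1\geq1$, $\lambda>1$ and $\delta_1>0$ with the following property. If $a,b\in K$, $\dist(a,\omega(x))\leq\delta_1$ and $\|a-b\|\leq C_3\delta_1$, then $\mu(U_n(a,b)h)\geq\lambda$ for some $n\in\{1,\dots,n_1\}$. Choose $c\in(0,1]$ with $\mu(T(a,b)h)\geq c$ for all $a,b\in K$.

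  Let $x\prec y$ and put $d_k:=\mu(F^ky-F^kx)>0$. By Lemma~\ref{lem:mu}(i) we have $d_{k+1}\geq cd_k$. By Lemma~\ref{lem:supplement}(ii) there is $k_1$ such that $\|F^ky-F^kx\|\leq C_3d_k$ and $\dist(F^kx,\omega(x))\leq\delta_1$ for all $k\geq k_1$. We define $k_2,k_3,\dots$ recursively. If $d_{k_i}>\delta_1$, let $k_{i+1}:=k_i+1$. Otherwise we can choose $k_{i+1}\in(k_i,k_i+n_1]$ with $d_{k_{i+1}}\geq\lambda d_{k_i}$. In either case
  \begin{equation*}
    d_{k_{i+1}}\geq\min\{\lambda d_{k_i},c\delta_1\}.
  \end{equation*}
  Hence $d_{k_i}\geq c\delta_1$ for large $i$, and $d_k\geq c^{n_1+1}\delta_1=:\delta(x)$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
  Every cycle in the closed ball of radius $R$ lies in $K$. So (iii) follows from Proposition~\ref{prop:cycle}.

  (i) Let $Z_j:=\{x\in Z\colon\delta(x)\geq1/j\}$, and let $x_0\prec\dots\prec x_n$ be a chain in $Z_j$. By Proposition~\ref{prop:repulsion} and the superadditivity of $\mu$,
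  \begin{equation*}
    \frac nj\leq\liminf_{k\to\infty}\mu(F^kx_n-F^kx_0)\leq2MR.
  \end{equation*}
  So the chains in $Z_j$ have bounded length. We group the points of $Z_j$ by the length of the longest chain ending in them. In this way $Z$ becomes a countable union of sets $Y$ in which no two points are related by $\prec$. We have $B_R\setminus G\subseteq F^{-1}(Z)$ and $B=\bigcup_RB_R$. It therefore suffices to show that $F^{-1}(Y)$ is negligible for each such $Y$.

  If $x<y$, then $Fx\prec Fy$. Hence $F^{-1}(Y)$ meets a totally ordered set at most once. Next let $x_0\in E$. As $DF(x_0)h\in\Int P$, there exist a neighbourhood $O$ of $x_0$ and $\rho>0$ such that $T(x,y)(h+z)\in\Int P$ whenever $x,y\in O$ and $\|z\|\leq\rho$. Let $x,y\in O\cap F^{-1}(Y)$ and write $y-x=sh+z$ with $z\in\ker\varphi$. If $\|z\|<\rho|s|$, then $Fx\prec Fy$ or $Fy\prec Fx$, which is excluded. Hence $|s|\leq\|z\|/\rho$. Thus $O\cap F^{-1}(Y)$ is the graph of a Lipschitz function on a subset of $\ker\varphi$, and that function has a Lipschitz extension to $\ker\varphi$. By separability, countably many sets $O$ cover $E$.

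  (ii) Let $O\subseteq B$ be open and non-empty. By Baire's theorem we may shrink $O$ so that $O\subseteq B_R$ for some $R$. If $F(O)\cap Z=\emptyset$, then $O\subseteq G$. Otherwise choose $x\in O$ with $Fx\in Z$, and put $x_s:=F(x+sh)\in K$ for small $s\geq0$. Let $J:=F^{k_0}$. By the proof of (i), $x_s\notin Z$ for all $s$ outside a countable set. In what follows $s$ ranges over these values. Then $J^nx_s\to a_s$, where $a_s$ lies on a linearly stable cycle.

  The points $a_s$ increase with $s$ and lie in the compact set $K$. Hence, as $s\downarrow0$, they converge to a fixed point $a\leq a_s$ of $J$. Let $b$ be a cluster point of $(J^nx_0)$. Then $b\leq a_s$ and $\mu(a_s-b)\geq\delta(x_0)$. It follows that $b<a$, and so $J^nx_0\prec a$ for some $n$. By continuity $J^nx_s\prec a$ for all small $s$, and therefore $a-a_s\in P$. Since also $a_s-a\in P$, we conclude that $a_s=a$ for all small $s$.

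  Take two such values $s_1<s_2$. The set $\{y\in O\colon x_{s_1}\prec Fy\prec x_{s_2}\}$ is open and contains $x+\frac12(s_1+s_2)h$. For each $y$ in this set the normality of $P$ gives $J^nFy\to a$. Hence $O$ meets the interior of $G$.
\end{proof}

\section{Parabolic and elliptic equations on rough domains}
\label{sec:pde}
Let $\Omega\subseteq\mathbb R^N$ be bounded, open and connected. We consider two settings.
\begin{enumerate}[(A)]
\item Equation \eqref{eq:A} on $E=L^p(\Omega)$ with $1\leq p<\infty$. Here $-A$ generates a positive irreducible holomorphic $C_0$-semigroup $(T(t))_{t\geq0}$ and has compact resolvent. The function $f(t,x,\xi)$ is measurable in $(t,x)$ and Lipschitz in $\xi$ with constant $L$, and $f(\cdot\,,\cdot\,,0)\in L^1_{\mathrm{loc}}([0,\infty),E)$.
\item Equation \eqref{eq:B} on $E=L^2(\Omega)$. The functions $a(t,x,\xi,\eta)\in\mathbb R^N$ and $f(t,x,\xi,\eta)\in\mathbb R$ are measurable in $(t,x)$ and of class $C^1$ in $(\xi,\eta)$, with derivatives of norm at most $L$. There is $\alpha>0$ with $(\partial_\eta a)\zeta\cdot\zeta\geq\alpha|\zeta|^2$ for all $\zeta\in\mathbb R^N$. At $(\xi,\eta)=0$ both functions are square integrable on $(0,t)\times\Omega$ for every $t>0$.
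\end{enumerate}
For each initial value $u\in E$ there is a unique global solution $t\mapsto\Phi_tu$. In (A) it is the mild solution given by the contraction principle. In (B) it is the weak solution in $C([0,\infty),E)\cap L^2_{\mathrm{loc}}([0,\infty),H_0^1(\Omega))$. It exists because the substitution $u=e^{\omega t}\tilde u$ with $\omega$ large makes the elliptic operator strongly monotone; see \cite[Section~III.4]{showalter}.

Setting (A) includes the Dirichlet Laplacian on any $\Omega$. It also includes the Robin Laplacian if $\partial\Omega$ has finite $(N-1)$-dimensional Hausdorff measure and the boundary coefficient lies between two positive constants; see \cite[Section~8]{ad22}. We do not require the ultra-contractivity or the local smoothing assumed there.

\begin{theorem}
  \label{thm:main}
  Assume \textup{(A)} or \textup{(B)}, and let $\eps>0$.
  \begin{enumerate}[\upshape (i)]
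  \item There exist $\gamma>0$ and a closed normal cone $P$ with $E_+\setminus\{0\}\subseteq\Int P$ such that for all $t>0$ and $v-u\in P\setminus\{0\}$
    \begin{equation}
      \label{eq:strong-monotone}
      \Phi_tv-\Phi_tu\in\Int P,\qquad
      \|(\Phi_tv-\Phi_tu)^-\|\leq\eps e^{-\gamma t}\|\Phi_tv-\Phi_tu\|.
    \end{equation}
    They depend only on $\eps$, $A$ and $L$ in case \textup{(A)}, and only on $\eps$, $\Omega$, $\alpha$ and $L$ in case \textup{(B)}.
  \item Suppose that the equation is $1$-periodic in $t$ and that $f$ is of class $C^1$ in $\xi$. Then for all $u$ outside a negligible set, the solution $\Phi_tu$ is either unbounded in $E$ or converges in $E$ to a linearly stable periodic solution with integer period. If all solutions are bounded, then this convergence holds on an open dense set. The minimal integer periods of the linearly stable periodic solutions in a bounded set are bounded.
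  \item If in \textup{(ii)} the equation is autonomous, then the convergence statements hold with linearly stable equilibria as limits.
  \end{enumerate}
\end{theorem}

Linear stability refers here to the map $\Phi_1$. Stable periods larger than one occur already on smooth domains; see \cite{polacik02}. For the proof we show that the corresponding linear equations form evolution classes.

In case (A), let $\cS_t$ be the set of solution operators $v(0)\mapsto v(t)$ of all equations
\begin{equation}
  \label{eq:linear-A}
  \dot v+Av=m(t,x)v
\end{equation}
with $m$ measurable and $|m|\leq L$. In case (B) we use instead all Dirichlet problems
\begin{equation}
  \label{eq:linear-B}
  \partial_tv=\Div(Q\nabla v+bv)+c\cdot\nabla v+dv.
\end{equation}
Here the coefficients are measurable functions of $(t,x)$ with norm at most $L$, and $Q\zeta\cdot\zeta\geq\alpha|\zeta|^2$. In both cases the operators are positive, and they are uniformly bounded for $t\leq2$. Coefficients can be shifted and concatenated in time, so $\cS_{s+t}=\cS_s\cS_t$.

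\begin{proposition}
  \label{prop:pde-admissible}
  In both cases $\cK=\bigcup_{1\leq t\leq2}\cS_t$ is admissible and relatively compact in $\mathcal L(E)$.
\end{proposition}
\begin{proof}
  A relatively compact set of compact operators satisfies (K1). We show that $\cK$ is such a set and verify (K2).

  \emph{Case} (A). Since the semigroup is holomorphic, $T(t)$ is compact and positivity improving for every $t>0$; for the latter see \cite[Theorem~C-III.3.2]{nagel}. Write \eqref{eq:linear-A} as $\dot v+(A+L)v=(m+L)v$. All terms of the Dyson-Phillips series are then positive and increasing in $m$. Hence
  \begin{equation}
    \label{eq:domination}
    e^{-Lt}T(t)\leq U\leq e^{Lt}T(t)\qquad\text{for all $U\in\cS_t$.}
  \end{equation}
  If $u>0$, then every element of $\overline{\cK u}$ dominates $e^{-2L}T(t)u$ for some $t\in[1,2]$. This proves (K2).

  Let $0<\delta<1/2$. Every $U\in\cK$ can be written as $U_1RU_2$ with $U_1,U_2\in\cS_\delta$ and $\|R\|\leq C$. By \eqref{eq:domination} we have $\|U-T(\delta)RT(\delta)\|\leq C'\delta$, where $C$ and $C'$ do not depend on $U$ and $\delta$. The compact operators $T(\delta)RT(\delta)$ with $\|R\|\leq C$ form a relatively compact set. Indeed, the maps $T(\delta)R$ are equicontinuous and pointwise relatively compact, so the Arzel\`a-Ascoli theorem applies on the closure of the image of the unit ball under $T(\delta)$. As $\delta$ is arbitrary, $\cK$ is totally bounded and consists of compact operators.

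  \emph{Case} (B). We use four standard facts about solutions of \eqref{eq:linear-B} on $(0,3)\times\Omega$. In each of them the constants depend on the coefficients only through $\alpha$ and $L$.
  \begin{enumerate}[(a)]
  \item The energy estimate $\sup_t\|v(t)\|_2+\|\nabla v\|_{L^2((0,3)\times\Omega)}\leq C\|v(0)\|_2$ holds.
  \item We have $\|v(t)\|_\infty\leq Ct^{-N/4}\|v(0)\|_2$; see \cite{aronson,daners00}.
  \item Bounded solutions are uniformly H\"older continuous on compact subsets of $(0,3)\times\Omega$; see \cite{aronson}.
  \item If $v\geq0$, $0<s<1$ and $D\subseteq\Omega$ is compact, then $\max_Dv(s)\leq C_{s,D}\min_{[1,2]\times D}v$. This is the interior Harnack inequality \cite{aronson}, combined with the connectedness of $\Omega$.
  \end{enumerate}
  By (b), (c) and dominated convergence, $X:=\{Uv\colon U\in\cK,\ \|v\|_2\leq1\}$ is relatively compact. Given $\delta>0$, choose an orthogonal projection $\pi$ of finite rank with $\|y-\pi y\|_2\leq\delta$ for all $y\in X$. The time-reversed adjoint of \eqref{eq:linear-B} is of the same form, so $U^*\in\cK$ whenever $U\in\cK$. Hence $\|U-\pi U\|\leq\delta$ and $\|U-U\pi\|\leq\delta$. It follows that $\|U-\pi U\pi\|\leq2\delta$, and so $\cK$ is a totally bounded set of compact operators.

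  Let $u>0$ and choose $0\leq\zeta\in C_c^\infty(\Omega)$ with $\int u\zeta=2$. Let $v$ solve \eqref{eq:linear-B} with $v(0)=u$. Testing with $\zeta$ and using (a) gives $|\int(v(s)-u)\zeta|\leq C\sqrt s$. So there is $s\in(0,1)$, independent of the coefficients, with $\max_{\supp\zeta}v(s)\geq1/\|\zeta\|_1$. By (d), for every compact $D\subseteq\Omega$ there exists $c_D>0$ such that $Uu\geq c_D$ on $D$ for all $U\in\cK$. This proves (K2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The difference of two solutions satisfies \eqref{eq:linear-A} or \eqref{eq:linear-B}. In the $C^1$ case we take as coefficients the averages of the derivatives of the nonlinearities along the segment joining the two solutions. If $f$ is only Lipschitz, we take a difference quotient. Thus
  \begin{equation}
    \label{eq:secant}
    \Phi_tv-\Phi_tu=U_t(u,v)(v-u)\qquad\text{with $U_t(u,v)\in\cS_t$.}
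  \end{equation}
  Part (i) now follows from Proposition~\ref{prop:pde-admissible} and Theorem~\ref{thm:cone}.

  (ii) Fix $t\in[1,2]$. By \eqref{eq:secant} and (K1) the map $\Phi_t$ is compact. We claim that $U_t(u,v)$ is norm continuous in $(u,v)$. Let $(u_n,v_n)\to(u,v)$. The corresponding solutions converge in $L^p((0,t)\times\Omega)$ in case (A), and in $L^2((0,t),H_0^1(\Omega))$ in case (B). Along a subsequence the coefficients of the linear equations therefore converge almost everywhere. By dominated convergence, together with Gronwall's lemma or the energy estimate, $U_t(u_n,v_n)\to U_t(u,v)$ strongly along this subsequence. Since $\cK$ is relatively compact in $\mathcal L(E)$, the convergence holds in norm. The argument applies to every subsequence, and the claim follows.

  By \eqref{eq:secant}, $\Phi_t$ is therefore of class $C^1$, and $D\Phi_t(u)=U_t(u,u)$ is positivity improving. Now apply Theorem~\ref{thm:generic} to $F=\Phi_1$. The maps $\Phi_s$ with $s\in[0,1]$ are uniformly Lipschitz, so boundedness and convergence at integer times extend to all times.

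  (iii) We can apply Theorem~\ref{thm:generic} to both $\Phi_1$ and $\Phi_{\sqrt2}$. Let $u$ belong to the set $G$ for both maps. Then the limit set of $u$ under the semiflow is a periodic orbit which has periods $k$ and $k'\sqrt2$ for some positive integers $k,k'$. Hence it is an equilibrium.
\end{proof}

The estimate in \eqref{eq:strong-monotone} turns statements about the order defined by $P$ into pointwise statements. We illustrate this with Hirsch's limit set dichotomy, which needs no differentiability.

\begin{corollary}[Limit set dichotomy]
  Assume \textup{(A)} or \textup{(B)}, and let the equation be autonomous. Let $u<v$ be initial values of bounded solutions, with limit sets $\omega(u)$ and $\omega(v)$ under the semiflow. Then either $y<z$ for all $y\in\omega(u)$ and $z\in\omega(v)$, or $\omega(u)=\omega(v)$ and this set consists of equilibria.
\end{corollary}
\begin{proof}
  Bounded orbits are relatively compact, and the semiflow is strongly monotone with respect to $P$. Hirsch's theorem \cite{hirsch}, see also \cite[Section~2]{ehs}, gives exactly this alternative with $z-y\in P\setminus\{0\}$ in place of $y<z$. In the first case, for every $t>0$ we can write $y=\Phi_ty'$ and $z=\Phi_tz'$ with $y'\in\omega(u)$ and $z'\in\omega(v)$. By \eqref{eq:strong-monotone}, $\|(z-y)^-\|\leq\eps e^{-\gamma t}\|z-y\|$. Letting $t\to\infty$ we get $y<z$.
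\end{proof}

\begin{remark}[Superlinear nonlinearities]
  Suppose that in (A) the derivative $\partial_\xi f$ is continuous in $\xi$, but only bounded for $\xi$ in bounded sets. A solution with $|u|\leq R$ also solves the equation with nonlinearity $f(t,x,\tau_R(\xi))$, where $\tau_R\in C_c^1(\mathbb R)$ equals the identity near $[-R,R]$. A countable union of negligible sets is negligible. Hence, outside a negligible set of initial values, every solution that is bounded in $L^\infty(\Omega)$ converges as described in Theorem~\ref{thm:main}(ii) or (iii). This covers the degenerate logistic equation $\dot u+Au=\lambda u-m(x)g(x,u)u$ of \cite{ad22} and its periodic version, with no monotonicity assumption on $g$.
\end{remark}

The discrete case of Theorem~\ref{thm:cone} gives the same conclusion for the stationary problem $Au=f(x,u)$. Its solutions are the fixed points of
\begin{equation*}
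  F(u):=(\omega I+A)^{-1}\bigl(\omega u+f(\cdot\,,u)\bigr),
\end{equation*}
where $\omega\geq L+1$ exceeds the growth bound of the semigroup.

\begin{theorem}[Elliptic problems]
  Assume \textup{(A)} with $f$ independent of $t$. Then $F$ is compact, and there is a closed normal cone $P$ with $E_+\setminus\{0\}\subseteq\Int P$ such that $F(v)-F(u)\in\Int P$ whenever $v-u\in P\setminus\{0\}$. Two solutions $u,v$ satisfy $v-u\in P$ if and only if $u\leq v$.
\end{theorem}
\begin{proof}
  The resolvent $R:=(\omega I+A)^{-1}$ is compact and positivity improving. We have $F(v)-F(u)=Rm(v-u)$ with a measurable function $m$ such that $1\leq m\leq2\omega$. The set of all such operators $Rm$ satisfies (K1). It satisfies (K2) because $Rmw\geq Rw$ for $w>0$. Apply Theorem~\ref{thm:cone} to the evolution class it generates. If $u,v$ are fixed points with $v-u\in P$, then part (iv) of that theorem gives $\|(v-u)^-\|\leq\eps e^{-\gamma n}\|v-u\|$ for all $n$. Hence $u\leq v$.
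\end{proof}

Thus $F$ is a compact, strongly increasing map on an ordered Banach space whose cone is normal and has interior points. This is the setting of \cite{amann}, now realised in $L^p(\Omega)$ without any regularity of the boundary.

\section{The Dirichlet and the Neumann Laplacian}
\label{sec:examples}
A monotone semiflow is \emph{strongly order preserving} if any $u<v$ have neighbourhoods $O_u$ and $O_v$ with $\Phi_tO_u\leq\Phi_tO_v$ for some $t$. We first show that this can fail for the pointwise order, so that the cone really has to be enlarged.

\begin{example}[Dirichlet Laplacian]
  \label{ex:dirichlet}
  Let $N\geq2$ and $y_j:=(2^{-j},\frac12,\dots,\frac12)$ for $j\geq1$. Points have zero capacity. Hence there exist $\rho_j>0$ and Lipschitz functions $0\leq\eta_j\leq1$ that vanish on $B(y_j,2\rho_j)$ and satisfy $\|1-\eta_j\|_{H^1(\mathbb R^N)}\leq\exp(-8^j)$. Let $\Omega$ be the cube $(0,1)^N$ with the walls $\{x_1=2^{-j}\}\setminus B(y_j,\rho_j)$ removed. This is a bounded domain.

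  Let $(T(t))_{t\geq0}$ be the Dirichlet heat semigroup on $\Omega$. Let $\psi$ be the principal eigenfunction, with $\|\psi\|_\infty=1$ and eigenvalue $\lambda_1$. Put $\Omega_j:=\Omega\cap\{x_1<2^{-j}\}$. Testing the eigenvalue equation with $\eta_j^2\psi1_{\Omega_j}\in H_0^1(\Omega)$ and using Poincar\'e's inequality on $\Omega_j$, we obtain
  \begin{equation*}
    (\pi^24^j-\lambda_1)\int_{\Omega_j}\eta_j^2\psi^2\,dx
    \leq\int_{\Omega_j}\psi^2|\nabla\eta_j|^2\,dx.
  \end{equation*}
  Hence $\|\psi\|_{L^2(\Omega_j)}\leq2\exp(-8^j)$ for large $j$. On the other hand, $\Omega_j$ contains the box $(2^{-j-1},2^{-j})\times(0,1)^{N-1}$. Comparison with the principal eigenfunction of that box gives
  \begin{equation*}
    \|T(t)\boldsymbol1\|_{L^2(\Omega_j)}\geq2^{-(j+1+N)/2}\exp\bigl(-\pi^2(4^{j+1}+N-1)t\bigr).
  \end{equation*}
  Letting $j\to\infty$ we see that $T(t)(\psi-\delta\boldsymbol1)$ is not positive for any $t\geq0$ and $\delta>0$. As $0<\psi$, the heat equation on $\Omega$ is not strongly order preserving in $L^p(\Omega)$ for any $p\in[1,\infty]$. The same holds in every normed function space containing $\psi$ and $T(1)\boldsymbol1$.
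\end{example}

The Neumann Laplacian on a rough domain need not have compact resolvent. In this case we can say exactly when the cones exist.

\begin{theorem}[Neumann Laplacian]
  Let $-A$ be the Neumann Laplacian on $E=L^2(\Omega)$, where $\Omega$ is a bounded domain. Then the following assertions are equivalent.
  \begin{enumerate}[\upshape (i)]
  \item The embedding $H^1(\Omega)\hookrightarrow L^2(\Omega)$ is compact.
  \item For every $L>0$ there is a closed convex cone $P\neq E$ with non-empty interior which contains $E_+$ and is invariant under $e^{-t(A+m)}$ for all $t>0$ and all $m\in L^\infty(\Omega)$ with $|m|\leq L$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  If (i) holds, then we are in setting (A), and (ii) follows from Theorem~\ref{thm:main}(i).

  Suppose that (ii) holds and (i) fails. Let $\Sigma$ be the infimum of $\liminf_n\|\nabla w_n\|_2^2$ over all sequences in $H^1(\Omega)$ with $\|w_n\|_2=1$ and $w_n\rightharpoonup0$ in $E$. Then $\Sigma<\infty$. Put $L:=\Sigma+1$ and $A_n:=A+L1_{D_n}$, where $(D_n)$ is an increasing sequence of compact sets with union $\Omega$. Rellich's theorem on interior subdomains shows that $\inf\sigma(A_n)\leq\Sigma$.

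  Fix $y\in\Int P$. Let $X$ be the set of $\psi\in E$ with $\langle y,\psi\rangle=1$ and $\langle v,\psi\rangle\geq0$ for all $v\in P$. It is a non-empty, bounded, closed and convex subset of $E_+$. As $e^{-A_n}$ is self-adjoint and injective,
  \begin{equation*}
    \psi\mapsto e^{-A_n}\psi/\langle y,e^{-A_n}\psi\rangle
  \end{equation*}
  is a weakly continuous map of $X$ into itself. By the Schauder-Tychonoff theorem, $A_n$ has an eigenfunction $\psi_n\in X$. Denote its eigenvalue by $\lambda_n$. By irreducibility $\psi_n$ is quasi-interior. Hence the functions $v$ dominated in modulus by a multiple of $\psi_n$ are dense. They satisfy $\|e^{-tA_n}v\|_2=O(e^{-\lambda_nt})$, so $\lambda_n=\inf\sigma(A_n)$ by the spectral theorem. Therefore
  \begin{equation*}
    \|\nabla\psi_n\|_2^2+L\|\psi_n\|_{L^2(D_n)}^2\leq\Sigma\|\psi_n\|_2^2.
  \end{equation*}
  Along a subsequence $\psi_n\rightharpoonup\psi\in X$ in $H^1(\Omega)$ and $\|\psi_n-\psi\|_2^2\to\tau$. By the definition of $\Sigma$ we have $\liminf_n\|\nabla\psi_n\|_2^2\geq\liminf_n\|\nabla(\psi_n-\psi)\|_2^2\geq\Sigma\tau$. In the limit we obtain
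  \begin{equation*}
    \Sigma\tau+L\|\psi\|_2^2\leq\Sigma\bigl(\|\psi\|_2^2+\tau\bigr).
  \end{equation*}
  Thus $\psi=0$, which contradicts $\langle y,\psi\rangle=1$.
\end{proof}

\end{document}
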